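\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\qbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\DeclareMathOperator{\htt}{ht}

\begin{document}

\title[A short proof of the existence of inflations]{A short proof of the existence of
inflations for representations of shifted quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

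\begin{abstract}
Let $\g$ be a finite-dimensional simple Lie algebra and let $J$ be a subdiagram of its
Dynkin diagram. An \emph{inflation} of a module over a shifted quantum affine algebra of
$\g_J$ is an extension to a shifted quantum affine algebra of $\g$ on which the root
generators outside $J$ act by zero. Pinet proved that simple modules in category $\OO$
have inflations if they are finite-dimensional or if $\g$ has type A or B, and
conjectured that they always do.

We give a short proof of the general statement, uniform in the type and in the module.
It rests on a straightening rule for Drinfeld generators, which is read off from the Weyl
group symmetry of a single parabolic Verma module. No $q$-characters, fusion products,
$R$-matrices or truncations are used. The argument also lists all the inflations of a
simple module.

\medskip\noindent
\textbf{Keywords:} Shifted quantum affine algebras, category $\OO$, inflations,
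parabolic Verma modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\g$ be a finite-dimensional complex simple Lie algebra with Dynkin diagram $I$, and
let $\g_J$ be the semisimple subalgebra attached to a subset $J\subseteq I$. When
$J\neq I$, a non-trivial $\g_J$-module cannot be extended to $\g$ by letting the
remaining Chevalley generators act by zero, since these generate $\g$ as an ideal.

The shifted quantum affine algebras $U_q^{\mu}(\g)$ of Finkelberg--Tsymbaliuk \cite{FT}
are more flexible, because the coweight $\mu$ may vary. Each of them has a category
$\OO^{\mu}$ of representations, defined by Hernandez \cite{H2}. If $\nu$ is the projection
of $\mu$ to the coweight lattice of $\g_J$, then $U_q^{\mu}(\g)$-modules restrict to the
algebra $U_q^{\nu}(\g_J)$, which has its own category $\OO_J^{\nu}$. The following notion
is due to Pinet.

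\begin{defn}[{\cite[Definition 3.1]{P}}]\label{def:infl}
Let $W$ be in $\OO_J^{\nu}$. A \emph{$J$-inflation of $W$ to $\g$} is an object $V$ of
$\OO^{\mu}$, for some coweight $\mu$ projecting to $\nu$, such that
\begin{itemize}
\item[(i)] the restriction of $V$ to $U_q^{\nu}(\g_J)$ is isomorphic to $W$, and
\item[(ii)] the Drinfeld generators $x_{i,r}^{\pm}$ with $i\notin J$ act on $V$ by zero.
\end{itemize}
\end{defn}

\begin{question}
Which simple modules have an inflation?
\end{question}

The main theorem of \cite{P} (Theorem 3.40 there) says that a simple $W$ has one if
$\dim W<\infty$ or if $\g$ has type A or B. The same holds if $\g_J$ is a sum of copies of
$\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ \cite[Corollary 3.29]{P}, and
\cite[Conjecture 1.4]{P} predicts that no hypothesis is needed. We give one short
argument for all of these statements.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
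For all $\g$, $J$ and $\nu$, every simple object of $\OO_J^{\nu}$ has a $J$-inflation
to $\g$.
\end{theorem}

The proof starts as in \cite{P}. One realizes $W$ as the top layer $L_J$ of a simple
$U_q^{\nu}(\g)$-module $L$. Multiplying the currents $x_i^-(z)$ and $\phi_i^{\pm}(z)$ by a
polynomial $p_i(z)$ only changes the shift, so it is enough to find, for each $i\notin J$,
a non-zero polynomial such that
\[
p_i(z)\,x_i^-(z)\,L_J=0 .
\]
On a single weight space such a polynomial exists by linear algebra. The difficulty is to
find one that works on infinitely many weight spaces at once. We show that this is
automatic. Let $w_J$ be the longest element of the Weyl group of $\g_J$ and put
$n_i=\htt(w_J\alpha_i)$.

\begin{theorem}[Theorem \ref{thm:uniform}]\label{thm:intro2}
If $p_i(z)x_i^-(z)$ kills the finitely many weight spaces of $L_J$ lying fewer than $n_i$
simple roots below the highest weight, then it kills $L_J$.
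\end{theorem}

The reason has nothing to do with $L$. A product
$x_{i,r}^-x_{j_1,r_1}^-\cdots x_{j_n,r_n}^-$ with $j_1,\dots,j_n\in J$ and $n\geq n_i$ can
be rewritten as a combination of products that \emph{begin} with a generator indexed by
$J$ (Proposition \ref{prop:straight}). This rewriting is compatible with multiplication of
$x_i^-(z)$ by a polynomial, and Theorem \ref{thm:intro2} follows by induction on $n$.

Let us compare this with earlier work. The idea of multiplying by polynomials outside $J$
comes from Feigin--Jimbo--Miwa--Mukhin \cite[Proposition 6.9]{FJMM} and was adapted to
inflations in \cite[Theorem 3.39]{P}. To find the polynomials when $\dim W=\infty$,
Pinet reduces to negative prefundamental representations by means of fusion products, and
treats these as limits of Kirillov--Reshetikhin modules \cite{HJ}. He then locates the
zeros of $p_i$ by an analysis of $q$-characters, and bounds their orders by a
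multiplicity-one theorem in types A and B.

The statement of Theorem \ref{thm:intro} is not new. It is obtained in all types in the
recent preprint \cite{KR}, which approaches it through a formula for the $q$-characters of
Kirillov--Reshetikhin modules and their limits. Its analogue for simply-laced shifted
Yangians is proved in \cite[Appendix B]{KLLPW}. A route through truncations, suggested by
Kamnitzer, is outlined in \cite[Section 4.1]{P}. It calls for the fact that simple modules
descend to truncations, which Hernandez--Zhang \cite{HZ} proved using the universal
$R$-matrix.

None of these tools appears below. We quote three basic facts: the triangular
decomposition (Theorem \ref{thm:triang}), the parametrization of simple objects of
$\OO^{\mu}$ (Theorem \ref{thm:simples}), and the symmetry of the weights of
finite-dimensional $U_q(\mathfrak{sl}_2)$-modules. Everything else is proved here. The
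passage from Serre relations to local nilpotence and then to Weyl group symmetry is
classical (see \cite[Chapter 3]{K} and \cite[Section 3.5]{L}). Our contribution is to use
it to obtain Theorem \ref{thm:intro2}.

Section \ref{sec:rep} fixes the notation and proves three standard lemmas.
Section \ref{sec:infl} contains the straightening rule and the proofs of the two theorems
above. In Section \ref{sec:concl}, which is not needed for these theorems, we describe all
inflations of a simple module and deduce the unicity of minimal inflations conjectured in
\cite{P}.

\section{Shifted quantum affine algebras and their representations}\label{sec:rep}

We work over $\C$ and fix $q\in\C^{\times}$, not a root of unity. Let $\alpha_i$,
$\alpha_i^{\vee}$ and $\omega_i^{\vee}$ be the simple roots, simple coroots and
fundamental coweights of $\g$. Put $C_{i,j}=\alpha_j(\alpha_i^{\vee})$ and $q_i=q^{d_i}$,
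where the $d_i$ are the coprime positive integers that make $(d_iC_{i,j})$ symmetric. We
write $Q^+=\sum_{i\in I}\Z_{\geq0}\alpha_i$ and $Q_J^+=\sum_{j\in J}\Z_{\geq0}\alpha_j$,
and $\htt$ is the linear form with $\htt(\alpha_i)=1$ for all $i$. A coweight $\nu$ of
$\g_J$ is viewed as a coweight of $\g$ by setting $\alpha_i(\nu)=0$ for $i\notin J$.
Quantum integers and binomial coefficients are the symmetric ones.

\subsection{The algebras and their shift homomorphisms}

\begin{defn}[{\cite[Section 5]{FT}}]
Let $\mu$ be a coweight. The algebra $U^{\mu}=U_q^{\mu}(\g)$ has generators
$x_{i,r}^{\pm}$, $h_{i,m}$ and invertible generators $k_i^{\pm}$, for $i\in I$, $r\in\Z$
and $m\in\Z\setminus\{0\}$. Set $x_i^{\pm}(z)=\sum_r x_{i,r}^{\pm}z^r$ and
\begin{align*}
\phi_i^+(z)&=\sum_r\phi_{i,r}^+z^r
  =k_i^+\exp\Big((q_i-q_i^{-1})\sum_{m>0}h_{i,m}z^m\Big),\\
\phi_i^-(z)&=\sum_r\phi_{i,r}^-z^r
  =z^{\alpha_i(\mu)}k_i^-\exp\Big(-(q_i-q_i^{-1})\sum_{m>0}h_{i,-m}z^{-m}\Big).
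\end{align*}
The relations say that the $k_i^{\pm}$ and $h_{i,m}$ all commute, that
\begin{gather}
k_i^+x_{j,r}^{\pm}=q_i^{\pm C_{i,j}}x_{j,r}^{\pm}k_i^+,\qquad
k_i^-x_{j,r}^{\pm}=q_i^{\mp C_{i,j}}x_{j,r}^{\pm}k_i^-,\label{eq:kx}\\
[h_{i,m},x_{j,r}^{\pm}]=\pm\tfrac1m[mC_{i,j}]_{q_i}\,x_{j,r+m}^{\pm},\label{eq:hx}\\
(q_i-q_i^{-1})[x_{i,r}^+,x_{j,s}^-]
  =\delta_{i,j}(\phi_{i,r+s}^+-\phi_{i,r+s}^-),\label{eq:xx}\\
x_{i,r+1}^{\pm}x_{j,s}^{\pm}-q_i^{\pm C_{i,j}}x_{j,s}^{\pm}x_{i,r+1}^{\pm}
  =q_i^{\pm C_{i,j}}x_{i,r}^{\pm}x_{j,s+1}^{\pm}-x_{j,s+1}^{\pm}x_{i,r}^{\pm},
  \label{eq:quad}
\end{gather}
and that, for $i\neq j$ and $b=1-C_{i,j}$,
\begin{equation}\label{eq:serre}
\sum_{\pi\in\mathfrak{S}_b}\sum_{\ell=0}^{b}(-1)^{\ell}\qbin{b}{\ell}{q_i}
x_{i,r_{\pi(1)}}^{\pm}\cdots x_{i,r_{\pi(\ell)}}^{\pm}\,x_{j,s}^{\pm}\,
x_{i,r_{\pi(\ell+1)}}^{\pm}\cdots x_{i,r_{\pi(b)}}^{\pm}=0 .
\end{equation}
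\end{defn}

Replacing $I$ by $J$ defines $U_J^{\nu}=U_q^{\nu}(\g_J)$. If $\mu$ projects to $\nu$, we
restrict $U^{\mu}$-modules along the morphism $U_J^{\nu}\to U^{\mu}$ that matches the
generators.

Let $\NN^{\pm}$ be the subalgebra of $U^{\mu}$ generated by the $x_{i,r}^{\pm}$. Let
$\HH^{\mu}$ be the one generated by the $h_{i,m}$, the $k_i^{\pm}$ and the inverses of the
$k_i^{\pm}$.

\begin{theorem}[{\cite[Proposition 5.1]{FT}}, see also \cite{H1}]\label{thm:triang}
Multiplication is a linear isomorphism $\NN^-\otimes\HH^{\mu}\otimes\NN^+\to U^{\mu}$. The
algebra $\NN^{\pm}$ has defining relations \eqref{eq:quad} and \eqref{eq:serre}. In
particular, it does not depend on $\mu$.
\end{theorem}

Let $\NN^{\pm}_{\beta}$ be the span of the monomials
$x_{i_1,r_1}^{\pm}\cdots x_{i_n,r_n}^{\pm}$ with $\alpha_{i_1}+\dots+\alpha_{i_n}=\beta$.
It is zero if $\beta\notin Q^+$. Reversing products and negating all second indices
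permutes the relations \eqref{eq:quad} and \eqref{eq:serre}, up to sign. Hence
\begin{equation}\label{eq:anti}
x_{i,r}^-\longmapsto x_{i,-r}^-
\end{equation}
defines an anti-automorphism of $\NN^-$, which preserves each $\NN^-_{\beta}$.

The next maps are the shift homomorphisms of \cite[Section 10]{FT}.

\begin{lem}\label{lem:shift}
Let $\bp=(p_i)_{i\in I}$ be polynomials with $p_i(0)\neq0$, let $\nu$ be a coweight and
put $\mu=\nu+\sum_i\deg(p_i)\,\omega_i^{\vee}$. There is an algebra morphism
$\sigma_{\bp}:U^{\mu}\to U^{\nu}$ with
\[
x_i^+(z)\mapsto x_i^+(z),\qquad x_i^-(z)\mapsto p_i(z)x_i^-(z),\qquad
\phi_i^{\pm}(z)\mapsto p_i(z)\phi_i^{\pm}(z).
\]
It sends each $k_i^{\pm}$ to a non-zero multiple of $k_i^{\pm}$.
\end{lem}

\begin{proof}
Write $p_i=\sum_ac_{i,a}z^a$. The last formula multiplies $k_i^+$ and $k_i^-$ by the
constant and leading coefficients of $p_i$, and adds a scalar to each $h_{i,m}$. The second
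formula sends $x_{i,r}^-$ to $\sum_ac_{i,a}x_{i,r-a}^-$, with coefficients independent of
$r$. So each defining relation is sent to a linear combination of relations of the same
kind with translated indices.
\end{proof}

\subsection{The category $\OO$}

For $\beta$ in the root lattice put
$[\beta]=(q_i^{\beta(\alpha_i^{\vee})})_{i\in I}\in(\C^{\times})^I$. The map
$\beta\mapsto[\beta]$ is injective. We write $\gamma\leq\gamma'$ if
$\gamma'\gamma^{-1}\in[Q^+]$. For a $U^{\mu}$-module $V$ and $\gamma\in(\C^{\times})^I$,
let
\[
V_{\gamma}^{\pm}=\{v\in V\mid k_i^{\pm}v=\gamma_i^{\pm1}v\text{ for all }i\in I\}.
\]
The spaces $V_{\gamma}^+$ are the \emph{weight spaces} of $V$.

\begin{defn}[{\cite[Definition 4.8]{H2}}]
The module $V$ lies in $\OO^{\mu}$ if, for both signs,
$V=\bigoplus_{\gamma}V_{\gamma}^{\pm}$, all $V_{\gamma}^{\pm}$ are finite-dimensional, and
the $\gamma$ with $V_{\gamma}^{\pm}\neq0$ lie in finitely many sets of the form
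$\{\gamma\mid\gamma\leq\lambda\}$.
\end{defn}

The category $\OO_J^{\nu}$ is defined in the same way, with $J$ in place of $I$. It
contains every finite-dimensional simple $U_J^{\nu}$-module, because the common
eigenvectors of the $k_j^{\pm}$ span a non-zero submodule.

Let $\mathfrak{r}_{\mu}$ be the set of tuples $\Psi=(\Psi_i)_{i\in I}$ of rational
functions such that $\Psi_i$ is regular and non-zero at $0$ and has degree
$\alpha_i(\mu)$. A $U^{\mu}$-module $V$ has \emph{highest $\ell$-weight}
$\Psi\in\mathfrak{r}_{\mu}$ if it is generated by a vector $v\neq0$ which is killed by all
$x_{i,r}^+$, and on which $\phi_i^+(z)$ and $\phi_i^-(z)$ act by the expansions of
$\Psi_i$ at $0$ and $\infty$. In that case
\[
V=\bigoplus_{\beta\in Q^+}V^{\beta},\qquad\text{where }V^{\beta}=\NN^-_{\beta}v
\text{ is the weight space of weight }\Psi(0)[-\beta].
\]
We have $V^0=\C v$, $\HH^{\mu}V^{\beta}\subseteq V^{\beta}$ and
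$x_{i,r}^{\pm}V^{\beta}\subseteq V^{\beta\mp\alpha_i}$. As usual, $V$ has a unique simple
quotient, and this quotient depends only on $\Psi$. These remarks only use the equality
$U^{\mu}=\NN^-\HH^{\mu}\NN^+$, which is immediate from the relations, so they also apply
to $U_J^{\nu}$. If $V$ is simple, then
\begin{equation}\label{eq:raise}
v\in\NN^+_{\beta}\,y\qquad\text{for every non-zero }y\in V^{\beta},
\end{equation}
since otherwise the submodule $\NN^-\HH^{\mu}\NN^+y$ would not contain $v$. We put
\[
V_J=\bigoplus_{\beta\in Q_J^+}V^{\beta}.
\]

\begin{theorem}[{\cite[Theorem 4.12]{H2}}]\label{thm:simples}
For each $\Psi\in\mathfrak{r}_{\mu}$ there is a simple module $L(\Psi)$ of highest
$\ell$-weight $\Psi$ in $\OO^{\mu}$. Every simple object of $\OO^{\mu}$ is of this form.
\end{theorem}

The two lemmas below are well known (compare \cite[Proposition 4.10]{H2} and
\cite[Lemma 2.27]{P}). We include their proofs.

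\begin{lem}\label{lem:local}
Let $V$ be in $\OO^{\mu}$, let $i\in I$, and let $X$ be a finite sum of weight spaces of
$V$. There is a polynomial $p$ with $p(0)=1$ and $p(z)x_i^-(z)X=0$. The same holds in
$\OO_J^{\nu}$ for $i\in J$.
\end{lem}

\begin{proof}
By multiplying polynomials we may assume $X=V_{\gamma}^+$. The maps
$x_{i,r}^-:V_{\gamma}^+\to V_{\gamma[-\alpha_i]}^+$ lie in a finite-dimensional space, so
they satisfy a relation $\sum_{a=0}^dc_ax_{i,r-a}^-=0$ with $c_0=1$, for some $r$. The
$h_{i,m}$ preserve weight spaces and $[2m]_{q_i}\neq0$. Bracketing with them and using
\eqref{eq:hx} gives the same relation for every $r\in\Z$. Take $p=\sum_ac_az^a$.
\end{proof}

\begin{lem}\label{lem:top}
Let $W$ be a simple object of $\OO_J^{\nu}$. There is $\Psi\in\mathfrak{r}_{\nu}$, with
$\Psi_i=1$ for $i\notin J$, such that $W\simeq L(\Psi)_J$ as $U_J^{\nu}$-modules.
\end{lem}

\begin{proof}
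In a weight space of $W$ of maximal weight, choose a common eigenvector $w$ of the
$\phi_{j,r}^{\pm}$, say $\phi_j^{\pm}(z)w=\Psi_j^{\pm}(z)w$. It generates $W$ and is
killed by the $x_{j,r}^+$. For $j\in J$, Lemma \ref{lem:local} gives $p$ with $p(0)=1$ and
$p(z)x_j^-(z)w=0$. Applying $x_{j,0}^+$ and using \eqref{eq:xx}, we get
$p\Psi_j^+=p\Psi_j^-$. The lowest term on the left has degree $0$ and the highest term on
the right has degree $\deg p+\alpha_j(\nu)$, so both sides are a polynomial. Thus
$\Psi_j^+$ and $\Psi_j^-$ expand one rational function $\Psi_j$, of degree
$\alpha_j(\nu)$, regular and non-zero at $0$. Set $\Psi_i=1$ for $i\notin J$ and let
$L=L(\Psi)$, with highest $\ell$-weight vector $v$.

For $\beta\in Q_J^+$, the monomials spanning $\NN^{\pm}_{\beta}$ only involve generators
indexed by $J$. So $L_J=U_J^{\nu}v$, and this module has the same highest $\ell$-weight as
$W$. The $k_j^+$ with $j\in J$ separate the summands $L^{\beta}$ of $L_J$. Hence a non-zero
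$U_J^{\nu}$-submodule of $L_J$ contains a non-zero vector of some $L^{\beta}$, and then
contains $v$ by \eqref{eq:raise}. Therefore $L_J$ is simple and $L_J\simeq W$.
\end{proof}

\section{Existence of inflations}\label{sec:infl}

Recall that $w_J$ is the longest element of the finite group generated by the simple
reflections $s_j$ with $j\in J$, and that $n_i=\htt(w_J\alpha_i)$ for $i\notin J$.

\subsection{A straightening rule}

\begin{prop}\label{prop:straight}
Let $i\notin J$ and $\beta\in Q_J^+$ with $\htt(\beta)\geq n_i$. Then
\[
\NN^-_{\alpha_i+\beta}
=\sum_{j\in J,\;r\in\Z}x_{j,r}^-\,\NN^-_{\alpha_i+\beta-\alpha_j}.
\]
\end{prop}

\begin{proof}
Consider the graded left $\NN^-$-module
\[
M=\NN^-\Big/\sum_{j\in J,\;r\in\Z}\NN^-x_{j,r}^-
 =\bigoplus_{\alpha\in Q^+}M^{\alpha}.
\]
By the anti-automorphism \eqref{eq:anti}, it suffices to prove that
$M^{\alpha_i+\beta}=0$.

\smallskip
\emph{Step 1: $M$ is a module over the algebra $U^0$ with shift $\mu=0$.}
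The algebra $U^0$ has a character with $x_l^{\pm}(z)\mapsto0$ and
$\phi_l^{\pm}(z)\mapsto1$ for all $l\in I$. Restrict it to the subalgebra $\HH^0\NN^+$ and
induce back to $U^0$. By Theorem \ref{thm:triang}, the resulting Verma module $\Delta$ is
free over $\NN^-$ on its highest $\ell$-weight vector $v_0$. The subspace
$X=\bigoplus_{j\in J}\Delta^{\alpha_j}$, spanned by the $x_{j,r}^-v_0$ with $j\in J$, is
stable under $\HH^0$. It is killed by every $x_{l,s}^+$, by \eqref{eq:xx} and because
$\phi_j^+(z)v_0=\phi_j^-(z)v_0$. So $\NN^-X$ is a submodule, and $M=\Delta/\NN^-X$. Note
that $k_l^{\pm}$ acts on $M^{\alpha}$ by $q_l^{\mp\alpha(\alpha_l^{\vee})}$.

\smallskip
\emph{Step 2: for $j\in J$, the elements $E=x_{j,0}^+$ and $F=x_{j,0}^-$ act locally
nilpotently on $M$.}
This is clear for $E$, which lowers the grading. Let $M'\subseteq M$ be the subspace of
vectors killed by a power of $F$. It contains the image of $v_0$, so it is enough to show
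that $M'$ is stable under all $x_{l,r}^-$.

Let $l\neq j$ and $b=1-C_{j,l}$. Relation \eqref{eq:serre} expresses $F^bx_{l,r}^-$ as a
combination of the $F^{a}x_{l,r}^-F^{b-a}$ with $0\leq a<b$. Iterating, we obtain
$F^{n+b-1}x_{l,r}^-\in U^0F^n$ for all $n\geq0$. So $x_{l,r}^-$ preserves $M'$.

Now let $l=j$. The elements $x_{j,1}^-$ and $x_{j,-1}^-$ commute with $F$ up to a non-zero
scalar, by \eqref{eq:quad} with equal nodes and $r=s\in\{0,-1\}$. So do $k_j^{\pm}$ and
their inverses. Moreover $F^{n+1}E\in U^0F^n$, by \eqref{eq:kx} and \eqref{eq:xx}. All
these elements therefore preserve $M'$. Hence so do
\[
h_{j,\pm1}=(k_j^{\pm})^{-1}[E,x_{j,\pm1}^-],
\]
and by \eqref{eq:hx} so does every $x_{j,r}^-$, being a multiple of an iterated bracket of
$h_{j,\pm1}$ with $F$. Thus $M'=M$.

\smallskip
\emph{Step 3: Weyl group symmetry.}
Let $j\in J$ and $\alpha\in Q^+$. The elements $E$, $F$ and $k_j^+$ make
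$\bigoplus_{n\in\Z}M^{\alpha+n\alpha_j}$ a $U_{q_j}(\mathfrak{sl}_2)$-module, in which the
summands are the eigenspaces of $k_j^+$. By Step 2, it is a sum of finite-dimensional
modules. In a finite-dimensional $U_{q_j}(\mathfrak{sl}_2)$-module, $q_j^{a}$ is an
eigenvalue of $k_j^+$ if and only if $q_j^{-a}$ is \cite[Chapter 2]{J}. Consequently
$M^{\alpha}\neq0$ implies $M^{s_j\alpha}\neq0$.

Suppose now that $M^{\alpha_i+\beta}\neq0$. Then $M^{w_J(\alpha_i+\beta)}\neq0$, so
$w_J(\alpha_i+\beta)$ is a non-zero element of $Q^+$. But $w_J$ maps
$\{\alpha_j\}_{j\in J}$ onto $\{-\alpha_j\}_{j\in J}$, so this element has height
$n_i-\htt(\beta)\leq0$. This is a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:uniform}
Let $L$ be a highest $\ell$-weight $U^{\nu}$-module, let $i\notin J$, and let $p$ be a
polynomial with $p(0)\neq0$. Suppose that $p(z)x_i^-(z)L^{\beta}=0$ for all
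$\beta\in Q_J^+$ with $\htt(\beta)<n_i$. Then $p(z)x_i^-(z)L_J=0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:shift} and Theorem \ref{thm:triang}, there is an algebra endomorphism
$\sigma$ of $\NN^-$ which sends $x_i^-(z)$ to $p(z)x_i^-(z)$ and fixes the other currents.
Let $v$ be the highest $\ell$-weight vector of $L$. We claim that
\begin{equation}\label{eq:claim}
\sigma(\NN^-_{\alpha_i+\beta})\,v=0\qquad\text{for all }\beta\in Q_J^+ .
\end{equation}
This proves the theorem, since $\sigma(x_{i,r}^-)\,uv=\sigma(x_{i,r}^-u)\,v$ for
$u\in\NN^-_{\beta}$.

If $\htt(\beta)<n_i$, then $\NN^-_{\alpha_i+\beta}$ is spanned by products $u'x_{i,r}^-u$,
where $u$ and $u'$ are monomials in generators indexed by $J$ and $u$ has length less than
$n_i$. By hypothesis, $\sigma(u'x_{i,r}^-u)\,v=u'\sigma(x_{i,r}^-)\,uv=0$. If
$\htt(\beta)\geq n_i$, then Proposition \ref{prop:straight} gives
\[
\sigma(\NN^-_{\alpha_i+\beta})\,v
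=\sum_{j\in J,\;r\in\Z}x_{j,r}^-\,\sigma(\NN^-_{\alpha_i+\beta-\alpha_j})\,v,
\]
and \eqref{eq:claim} follows by induction on $\htt(\beta)$.
\end{proof}

\begin{theorem}\label{thm:main}
Every simple object $W$ of $\OO_J^{\nu}$ has a $J$-inflation to $\g$. In particular, every
such $W$ is the restriction of an object of $\OO^{\mu}$ for some $\mu$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:top}, we have $W\simeq L_J$ with $L=L(\Psi)$ in $\OO^{\nu}$. Let
$i\notin J$. Only finitely many $\beta\in Q_J^+$ have height less than $n_i$. So Lemma
\ref{lem:local} and Theorem \ref{thm:uniform} give a polynomial $p_i$ with
\begin{equation}\label{eq:kill}
p_i(0)\neq0\qquad\text{and}\qquad p_i(z)x_i^-(z)L_J=0 .
\end{equation}
Set $p_j=1$ for $j\in J$, and let $U^{\mu}$ act on $L$ through
$\sigma_{\bp}:U^{\mu}\to U^{\nu}$. The coweight $\mu$ projects to $\nu$.

In this new action, the generators indexed by $J$ act as before, and $\HH^{\mu}$ preserves
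each $L^{\beta}$. For $i\notin J$, the $x_{i,r}^-$ kill $L_J$ by \eqref{eq:kill}, and the
$x_{i,r}^+$ kill $L_J$ because $\beta-\alpha_i\notin Q^+$ for $\beta\in Q_J^+$. Thus $L_J$
is a $U^{\mu}$-submodule satisfying (i) and (ii) of Definition \ref{def:infl}. It lies in
$\OO^{\mu}$, because $L$ lies in $\OO^{\nu}$ and $\sigma_{\bp}$ only rescales the
$k_i^{\pm}$.
\end{proof}

\begin{example}
Take $\g=\mathfrak{sl}_3$ and $J=\{1\}$, so that $n_2=\htt(\alpha_1+\alpha_2)=2$. Let
$\Psi=((1-az)^{-1},1)$ with $a\in\C^{\times}$ and let $L=L(\Psi)$. Then $L_J$ is an
infinite-dimensional negative prefundamental representation, but only $L^0$ and
$L^{\alpha_1}$ need to be examined. By \eqref{eq:xx} and \eqref{eq:raise}, we have
$x_{2,r}^-v=0$ and $x_{1,r}^-v=a^rv_1$, where $v_1=x_{1,0}^-v$. Applying \eqref{eq:quad} to
$v$ gives $x_{2,r+1}^-v_1=aq\,x_{2,r}^-v_1$. So $p_2=1-aqz$ satisfies \eqref{eq:kill}. We
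recover the inflation of highest $\ell$-weight $((1-az)^{-1},1-aqz)$ given in
\cite[Example 3.5]{P}.
\end{example}

\section{Concluding remarks}\label{sec:concl}

The construction above produces every inflation. Let $W$, $\Psi$ and $L=L(\Psi)$ be as in
Lemma \ref{lem:top}. For $i\notin J$, the polynomials $p$ with $p(z)x_i^-(z)L_J=0$ form an
ideal of $\C[z]$. By \eqref{eq:kill}, it has a generator $P_i$ with $P_i(0)=1$. By Theorem
\ref{thm:uniform}, $P_i$ can be computed on finitely many weight spaces. We set $P_j=1$
for $j\in J$ and $\mathbf{P}=(P_i)_{i\in I}$.

\begin{theorem}\label{thm:all}
Up to isomorphism, the $J$-inflations of $W$ are the modules $L(\Psi\bp)$, where
$\bp=(p_i)_{i\in I}$ is a tuple of polynomials with $p_j=1$ for $j\in J$, and with
$p_i(0)\neq0$ and $P_i\mid p_i$ for $i\notin J$.
\end{theorem}

\begin{proof}
Any inflation of $W$ is simple, as its restriction is. For $\bp$ as in the statement, the
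proof of Theorem \ref{thm:main} builds an inflation of highest $\ell$-weight $\Psi\bp$,
which is therefore $L(\Psi\bp)$.

Conversely, let $V$ be an inflation, and write $V\simeq L(\Psi')$ by Theorem
\ref{thm:simples}. Its highest $\ell$-weight vector is also one for $W$, so
$\Psi_j'=\Psi_j$ for $j\in J$. For $i\notin J$, relation \eqref{eq:xx} gives
$\phi_i^+(z)=\phi_i^-(z)$ on $V$, so $\Psi_i'$ is a polynomial. Hence $\Psi'=\Psi\bp$ for
polynomials with $p_i(0)\neq0$ for all $i$ and $p_j=1$ for $j\in J$.

Let $v$ be the highest $\ell$-weight vector of $L$. The $U^{\mu}$-module
$L'=\sigma_{\bp}(U^{\mu})\,v\subseteq L$ contains $L_J$ and has highest $\ell$-weight
$\Psi'$. So there is a surjection $\pi:L'\to V$, and $\pi(v)\neq0$. Let $i\notin J$,
$\beta\in Q_J^+$ and $w\in L^{\beta}$. The vector
$y=\sigma_{\bp}(x_{i,r}^-)\,w\in L^{\alpha_i+\beta}$ lies in $\ker\pi$, because
$x_{i,r}^-V=0$. As $\sigma_{\bp}$ is the identity on $\NN^+$, we get
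$\NN^+y\subseteq\ker\pi$. So $y=0$ by \eqref{eq:raise}. This shows that
$p_i(z)x_i^-(z)L_J=0$, that is, $P_i\mid p_i$.
\end{proof}

Following \cite[Definition 4.1]{P}, an inflation $L(\Psi')$ of $W$ \emph{strongly
precedes} an inflation $L(\Psi'')$ if $L(\Psi''/\Psi')$ is an inflation of the trivial
module and $L(\Psi'/\Psi'')$ is not. For the trivial module all $P_i$ are equal to $1$. By
Theorem \ref{thm:all}, the condition thus says that $\Psi''/\Psi'$ is a tuple of
polynomials, not all constant. This gives the unicity predicted in
\cite[Conjecture 4.4]{P}.

\begin{cor}
The inflations of $W$ that are minimal for strong precedence are the modules
$L(\gamma\Psi\mathbf{P})$, where $\gamma\in(\C^{\times})^I$ satisfies $\gamma_j=1$ for all
$j\in J$. \qed
\end{cor}

We note finally that our argument does not bound the dimensions of $\ell$-weight spaces.
It bypasses \cite[Conjecture 3.42]{P}, from which the general case of Theorem
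\ref{thm:main} is deduced in \cite{P}, and does not decide it.

\end{document}
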